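\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathscr F}
\newcommand{\LL}{\mathcal L}
\newcommand{\Lm}{\mathcal L_{\mathrm{mer}}}
\newcommand{\m}{\mathfrak m}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\wh}{\widehat}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
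\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The meromorphic leaf complex and log Calabi--Yau foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an obstruction theory for arbitrary singular foliations on log smooth spaces. This removes the local freeness hypothesis from a theorem of Corr\^ea, Perrella and Velazquez, whose leaf complex is shown to be insufficient in general. We prove that the versal hull is convergent. We then show that a projective $d$-semistable foliated pair is unobstructed and smoothable whenever the canonical bundles of the variety and of the foliation are torsion. Unobstructedness can fail without projectivity, and if a horizontal boundary is allowed then every singularity type over $\Z$ occurs.
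\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to describe the obstructions to deforming an arbitrary singular foliation on a log smooth space, and to show that they vanish in the projective Calabi--Yau case.

The central fiber of a semistable degeneration is $d$-semistable in the sense of Friedman \cite{Fri83}. For Calabi--Yau varieties a converse was obtained by Kawamata and Namikawa \cite{KN94} under cohomological assumptions, which have since been removed (see \cite{FFR21,FP22} and the references there). Corr\^ea, Perrella and Velazquez \cite{CPV26} began the corresponding study of foliated pairs. Following G\'omez-Mont \cite{GM88}, they attach to a log foliation $\F$ on a log smooth space $X$ a leaf complex $\LL^\bullet$. They prove that $\HH^2(X,\LL^\bullet)$ is an obstruction space \emph{provided that the tangent sheaf $T_\F$ is locally free} \cite[Theorem 4.12]{CPV26}. For proper $X$ they obtain a formal versal hull, and a smoothing when $T_\F$ is locally free and $\HH^2(X,\LL^\bullet)=0$ \cite[Theorem 4.15, Corollary 4.16]{CPV26}. The more recent work of Kim \cite{Kim26a,Kim26b} concerns foliations on manifolds, and also assumes that the tangent or the conormal sheaf is locally free.

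Local freeness is a real restriction, even for smoothable pairs. It fails for the pullback of a general pencil of quadrics to $C\times\PP^3$, where $C$ is a nodal curve. In \cite{CPV26} it is suggested that the leaf complex should not suffice in general, and log Calabi--Yau foliations are proposed as the next case to be understood. This leads to the following.

\medskip
\textbf{Question:} what obstructs the deformations of an arbitrary log foliation, and are $d$-semistable Calabi--Yau foliations smoothable?
\medskip

Section 2 fixes the notation and states the main results that we quote.

In Section 3 we answer the first part of the question. A foliation can always be lifted locally if poles are allowed, and recording these poles leads to an explicit complex $\Lm^\bullet$. We prove that, \emph{for every log foliation}, $\HH^2(X,\Lm^\bullet)$ is a complete obstruction space (Theorem \ref{thm:obs}). It fits in an exact sequence
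\[
0\to\HH^2(X,\LL^\bullet)\to\HH^2(X,\Lm^\bullet)\to H^0\big(X,\sExt^1(T_\F,N_\F)\big),
\]
so the theorem of \cite{CPV26} is recovered when $T_\F$ is locally free. The correction is necessary: Example \ref{ex:fail} is an obstructed foliation on a projective semistable surface with $\HH^2(X,\LL^\bullet)=0$. For compact $X$ we also show that the hull comes from an analytic family, whose base is defined by at most $\dim\HH^2(X,\Lm^\bullet)$ equations (Theorem \ref{thm:conv}).

In Section 4 we prove a foliated Kawamata--Namikawa theorem (Theorem \ref{thm:CY}). \emph{If $(X,\F)$ is a projective semistable foliated pair with $K_X$ and $K_\F$ torsion, then its deformations are unobstructed, $\F$ extends to every smoothing of $X$, and a projective smoothing exists.} No vanishing of cohomology is assumed, and the regularity of $\F$ is part of the conclusion. The result holds for saturated vertical morphisms to any log point. The key step is to find a global log form that is nowhere zero along $\F$. On projective manifolds such a form is known to exist \cite{LPT18}, and deformations of Calabi--Yau foliations on manifolds are studied in \cite{Dan24}. On a singular fiber we obtain it from an estimate on the nearby Ricci-flat fibers.

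Finally, we show that unobstructedness needs both projectivity (Example \ref{ex:nonproj}) and verticality. Without the latter, log Calabi--Yau foliations satisfy Murphy's law (Theorem \ref{thm:murphy}).

\section{Preliminaries}

\subsection*{Conventions}
Spaces are complex analytic and second countable, and log structures are fine and saturated. We fix a sharp, finitely generated, integral and saturated monoid $Q$, written additively, and a log smooth integral morphism $X\to(\ast,Q)$ of relative dimension $n$. Integrality is automatic for $Q=0$ or $\N$, and it makes deformations flat. Log tangent sheaves and log forms are always relative to the base. They are locally free, and are denoted by $T_X$ and $\Omega^a_X$. We put $K_X=\Omega^n_X$. The germ of a disc, with coordinate $t$ and the log structure of the origin, is denoted by $\Delta$.

The morphism $X\to(\ast,Q)$ is \emph{vertical} if the image of $Q$ lies in no proper face of any stalk of $\M_X/\OO_X^*$. If it is \emph{saturated}, then $X$ is reduced and the morphism is strict on a dense open set \cite{Ogu18}. Semistable maps $X\to(\ast,\N)$ are saturated and vertical, and for them $K_X$ is the dualizing sheaf.

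We call $X$ \emph{projective} if it is the analytification of a projective log scheme over $(\ast,Q)$. In the semistable case this only asks that the underlying variety be projective. Indeed, a semistable structure is determined by a generator of $T^1_{\underline X}$ \cite[Proposition 1.1]{KN94}, and such a generator is algebraic by GAGA.

\subsection{Log foliations and their deformations}
Let $\K$ be the sheaf of meromorphic functions on $X$, whose stalks are the total rings of fractions of those of $\OO_X$. We write $\wh E=E\otimes\K$.

\begin{definition}[{\cite[Definition 3.1]{CPV26}}]
A \emph{log foliation} $\F$ of codimension $q$ is an involutive coherent subsheaf $T_\F\subseteq T_X$ such that $N_\F=T_X/T_\F$ is torsion-less of rank $q$. Its \emph{canonical sheaf} is $K_\F=(\bigwedge^pT_\F)^\vee$, where $p=n-q$.
\end{definition}

Rank has its usual meaning: the stalks of $\wh N_\F$ are free of rank $q$ over $\K$. For a sheaf with a rank, being torsion-less amounts to the injectivity of $N_\F\to\wh N_\F$.

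Let $A$ be an Artinian local $\C[[Q]]$-algebra with residue field $\C$. A \emph{deformation} of $(X,\F)$ over $A$ is a log smooth deformation $X_A$ of $X$ over $\Spec(Q\to A)$, together with an involutive coherent subsheaf $T_{\F_A}\subseteq T_{X_A}$ that restricts to $T_\F$ and has $A$-flat quotient. This quotient is then automatically torsion-less (see \S\ref{ss:mer}). We write $\Def_X$ and $\Def_{(X,\F)}$ for the functors of isomorphism classes.

For compact $X$, proper deformations over an analytic germ $(B,0)\to(\Spec\C[Q],0)$ are defined in the same way. If $X$ is semistable, a deformation over $\Delta$ has smooth total space and smooth general fiber, and is called a \emph{smoothing}.

A \emph{small extension} is a surjection $A'\to A$ whose kernel $J$ satisfies $\m_{A'}J=0$. By \cite[Proposition 3.14]{Kat89}, liftings of $X_A$ to $A'$ exist and are unique up to isomorphism over Stein open sets. Their sheaf of automorphisms is $T_X\otimes J$, and the global obstruction lies in $H^2(X,T_X)\otimes J$. In particular, by GAGA, a proper log scheme and its analytification have the same infinitesimal deformations. We normalize signs so that the automorphism $\exp\xi$ attached to $\xi\in T_X\otimes J$ acts on log vector fields by $u\mapsto u+[u,\xi]$ (see \cite[Lemma 4.6]{CPV26}).

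\subsection{Results from log geometry}

\begin{theorem}[Caputo \cite{Cap20}]\label{thm:cap}
A morphism of compact fine log complex spaces has a semi-universal deformation over a germ of complex space with trivial log structure. If the morphism is log smooth, so is this deformation.
\end{theorem}

\begin{theorem}[Felten--Petracci {\cite[Theorem 1.1]{FP22}}]\label{thm:FP}
If $Z\to(\ast,Q)$ is a proper, log smooth and saturated morphism of log schemes with $K_Z$ trivial, then $\Def_Z$ is smooth over $\C[[Q]]$.
\end{theorem}

\begin{theorem}[Felten--Filip--Ruddat {\cite[Theorem 1.10]{FFR21}}]\label{thm:FFR}
Let $Z$ be a proper, log smooth and saturated log scheme over $\Spec(\N\to\C[t]/(t^{k+1}))$, where $1\mapsto t$. Then the modules $H^b(Z,\Omega^a_Z)$ are free and commute with base change, and the Hodge--de Rham spectral sequence degenerates at $E_1$. In particular, global log forms are closed.
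\end{theorem}

\section{Log deformations}

In this section we abbreviate $T=T_X$, $F=T_\F$ and $N=N_\F$.

\subsection{The meromorphic leaf complex}
The Bott connection $\nabla_u\overline\xi=\overline{[u,\xi]}$ makes $N$, $\wh N$ and $\wh N/N$ into $F$-modules. For an $F$-module $E$ put $C^k(E)=\sHom_{\OO_X}(\bigwedge^kF,E)$, and let $\delta$ be the Chevalley--Eilenberg differential. In low degrees,
\begin{align*}
(\delta a)(u,w)&=\nabla_ua(w)-\nabla_wa(u)-a([u,w]),\\
(\delta b)(u,v,w)&=\textstyle\sum_{\mathrm{cyc}}\big(\nabla_ub(v,w)-b([u,v],w)\big).
\end{align*}
The leaf complex of \cite{CPV26} is $\LL^\bullet:T\to C^1(N)\to C^2(N)\to\cdots$, with first map $\xi\mapsto\delta\overline\xi$.

\begin{definition}
The \emph{meromorphic leaf complex} of $\F$ is
\[
\Lm^\bullet:\quad T\to C^1(\wh N)\to C^2(\wh N)\oplus C^1(\wh N/N)\to C^3(\wh N)\oplus C^2(\wh N/N)\to\cdots,
\]
with $T$ in degree zero. Its differential is
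\[
d\xi=\delta\overline\xi,\qquad da=(\delta a,[a]),\qquad d(b,\varpi)=(\delta b,[b]-\delta\varpi),
\]
where $[\,\cdot\,]$ denotes reduction modulo $N$.
\end{definition}

\begin{proposition}\label{prop:compare}
The inclusion $\LL^\bullet\subseteq\Lm^\bullet$ induces isomorphisms on $\HH^0$ and $\HH^1$, and there is an exact sequence
\[
0\to\HH^2(X,\LL^\bullet)\to\HH^2(X,\Lm^\bullet)\xrightarrow{\ \lambda\ }H^0\big(X,\sExt^1(F,N)\big).
\]
The inclusion is a quasi-isomorphism if $F$ is locally free. If $X$ is compact, all the groups $\HH^i(X,\Lm^\bullet)$ are finite dimensional.
\end{proposition}

\begin{proof}
The stalks of $\wh F$ are projective over $\K$, so $\sExt^1(\bigwedge^kF,\wh N)=0$. Hence for $k\geq1$ we have exact sequences
\[
0\to C^k(N)\to C^k(\wh N)\to C^k(\wh N/N)\to\sExt^1\big(\textstyle\bigwedge^kF,N\big)\to0.
\]
Projection to the second summand therefore maps $\Lm^\bullet/\LL^\bullet$ onto a complex with $\sExt^1(\bigwedge^kF,N)$ in degree $k+1$, for $k\geq1$. The kernel is, up to shift, the cone of the identity of $C^{\geq1}(\wh N)/C^{\geq1}(N)$, so it is acyclic. Thus $\Lm^\bullet/\LL^\bullet$ is quasi-isomorphic to a complex with coherent terms that starts in degree two with $\sExt^1(F,N)$, and that vanishes if $F$ is locally free. The terms of $\LL^\bullet$ are also coherent. All the claims follow from the long exact sequence in hypercohomology.
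\end{proof}

\subsection{Meromorphic liftings}\label{ss:mer}
Fix a deformation $(X_A,\F_A)$, with sheaves $T_A$, $F_A$ and $N_A$, and a small extension $A'\to A$ with kernel $J$. Let $X'$ be a lifting of $X_A$ to $A'$ over some open subset of $X$, and let $T'$ be its log tangent sheaf. On $X_A$ and $X'$, a hat will denote localization at the functions whose restrictions to $X$ are non-zero-divisors. The Lie bracket extends to $\wh T_A$ and $\wh T'$.

Being flat, $N_A$ is an iterated extension of copies of $N$. Thus $N_A\subseteq\wh N_A$, that is, $F_A=T_A\cap\wh F_A$. Flatness also shows that any lifting of a basis of a stalk of $\wh N$ is a basis of the stalk of $\wh N_A$. So $N_A$ is torsion-less, and $\wh F_A$ is locally the image of an idempotent endomorphism of $\wh T_A$.

\begin{definition}
A \emph{meromorphic lifting} of $F_A$ is a submodule $G\subseteq\wh T'$ that is locally the image of an idempotent endomorphism, and whose image in $\wh T_A$ is $\wh F_A$.
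\end{definition}

Both $G$ and $\wh T'/G$ are flat over $A'$. Hence $G\cap(\wh T\otimes J)=\wh F\otimes J$, and the kernel of $\wh T'/G\to\wh N_A$ is $\wh N\otimes J$. For a section $u'$ of $G$, we write $u$ for its image in $\wh F$.

\begin{lemma}\label{lem:torsor}
Meromorphic liftings exist locally. They form a torsor under $C^1(\wh N)\otimes J$, for the action
\[
G+a=\{u'+r\,:\,u'\in G,\ r\in\wh T\otimes J,\ \overline r=a(u)\}.
\]
\end{lemma}

\begin{proof}
Locally, lift an idempotent with image $\wh F_A$ to an endomorphism $\pi$ of $\wh T'$. As $J^2=0$, the lifting $3\pi^2-2\pi^3$ is idempotent. This proves existence.

Since $\wh F$ is locally a direct summand, $a$ is locally induced by a map $\tilde a:\wh T\to\wh T\otimes J$. So $G+a=(1+\tilde a)G$ is again a meromorphic lifting. If $G_1$ is any other one, the map $G_1\to\wh T'/G$ takes values in $\wh N\otimes J$ and hence factors through $\wh F$. It gives the unique $a$ with $G_1=G+a$.
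\end{proof}

We attach two invariants to $G$. Since $\wh F_A$ is involutive, the map $(u',w')\mapsto[u',w']\bmod G$ takes values in $\wh N\otimes J$. It is alternating and bilinear over functions, so it defines the \emph{curvature}
\[
b(G)\in C^2(\wh N)\otimes J.
\]
Next, lift a section $u_A$ of $F_A$ both to $u'\in G$ and to $\tilde u\in T'$. The difference $u'-\tilde u$ lies in $\wh T\otimes J$, and is well defined modulo $(\wh F+T)\otimes J$. Its class depends linearly on $u_A$. As $F_A/\m_AF_A=F$, this defines the \emph{polar part}
\[
\varpi(G)\in C^1(\wh N/N)\otimes J.
\]
We put $c(G)=(b(G),\varpi(G))$, a section of $\Lm^2\otimes J$. It is preserved by isomorphisms of liftings of $X_A$.

\begin{lemma}\label{lem:c}
The following statements hold.
\begin{enumerate}
\item $c(G+a)=c(G)+da$, and $(\exp\xi)(G)=G+d\xi$.
\item $dc(G)=0$.
\item The map $G\mapsto G\cap T'$ is a bijection from the meromorphic liftings with $\varpi(G)=0$ to the coherent subsheaves of $T'$ that lift $F_A$ and have $A'$-flat quotient. The subsheaf $G\cap T'$ is involutive if and only if $b(G)=0$.
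\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $r,s\in\wh T\otimes J$ we have
\begin{equation}\label{eq:bracket}
[u'+r,w'+s]=[u',w']+[u,s]-[w,r].
\end{equation}
Write $[u',w']=z'+\beta$, where $z'\in G$ lifts $[u,w]$ and $\beta\in\wh T\otimes J$ represents $b(u,w)$. Modulo $G+a$, the element $z'$ is congruent to $-a([u,w])$. Taking $\overline r=a(u)$ and $\overline s=a(w)$ in \eqref{eq:bracket} gives $b(G+a)=b(G)+\delta a$. The formulas $\varpi(G+a)=\varpi(G)+[a]$ and $(\exp\xi)(G)=G+d\xi$ follow directly from the definitions.

(2) Let $u',v',w'\in G$. Decomposing $[u',v']$ as above, we find
\[
[[u',v'],w']\equiv b([u,v],w)-\nabla_wb(u,v)\pmod G.
\]
So the Jacobi identity gives $\delta b=0$.

Now let $u_A,w_A\in F_A$, with liftings $u'=\tilde u+r$ and $w'=\tilde w+s$, where $\tilde u,\tilde w\in T'$. Then $[\tilde u,\tilde w]\in T'$ lifts the section $[u_A,w_A]$ of $F_A$. Write a lifting of this section to $G$ as $z'=[\tilde u,\tilde w]+y$. The elements $r,s,y$ represent $\varpi(u)$, $\varpi(w)$ and $\varpi([u,w])$, and
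\[
[u',w']-z'=[u,s]-[w,r]-y.
\]
The left side represents $b(u,w)$. Hence $[b]=\delta\varpi$, and so $dc(G)=0$.

(3) The sheaf $F'=G\cap T'$ is coherent. Indeed, after clearing the denominators of an idempotent with kernel $G$, it is locally the kernel of an endomorphism of $T'$. We have $F'\cap(T\otimes J)=F\otimes J$, and the image of $F'$ in $T_A$ is contained in $T_A\cap\wh F_A=F_A$.

The condition $\varpi(G)=0$ says precisely that $F'\to F_A$ is onto. In this case
\[
0\to N\otimes J\to T'/F'\to N_A\to0
\]
is exact, so $T'/F'$ is flat by the local criterion. Conversely, let $F'$ be a lifting with flat quotient. The observations at the start of this subsection, applied over $A'$, show that $\wh F'$ is a meromorphic lifting with $\wh F'\cap T'=F'$. Its polar part is zero. Finally, $F'$ is involutive if and only if its localization $G$ is.
\end{proof}

\begin{theorem}\label{thm:obs}
Let $\F$ be any log foliation on $X$, let $(X_A,\F_A)$ be a deformation, and let $A'\to A$ be a small extension with kernel $J$.
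\begin{enumerate}
\item There is a canonical class
\[
\ob\in\HH^2(X,\Lm^\bullet)\otimes J,
\]
functorial in the small extension, which vanishes if and only if $(X_A,\F_A)$ lifts to $A'$.
\item The class $\ob$ lies in $\HH^2(X,\LL^\bullet)\otimes J$ if and only if $T_{\F_A}$ lifts locally to a subsheaf with flat quotient, not necessarily involutive.
\item If $\ob=0$, the isomorphism classes of liftings form a torsor under $\HH^1(X,\Lm^\bullet)\otimes J$. The automorphism group of a lifting, relative to $A$, is $\HH^0(X,\Lm^\bullet)\otimes J$.
\end{enumerate}
\end{theorem}

\begin{proof}
On a sufficiently fine Stein cover $\{U_i\}$, choose liftings $X_i'$ of $X_A|_{U_i}$, isomorphisms $\varphi_{ij}:X_j'\to X_i'$ over $U_{ij}$, and meromorphic liftings $G_i$. Define cochains $\theta$, $a$ and $c$ by
\[
\varphi_{ij}\varphi_{jk}=\exp(\theta_{ijk})\varphi_{ik},\qquad\varphi_{ij}(G_j)=G_i+a_{ij},\qquad c_i=c(G_i).
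\]
Let $\partial$ be the \v Cech differential, and let $D=\partial+(-1)^rd$ be the total differential in \v Cech degree $r$. As usual, $\partial\theta=0$. Applying both sides of the first equation to $G_k$ and using Lemma \ref{lem:c}(1) gives $\partial a=d\theta$. The same lemma gives $\partial c=da$ and $dc=0$. Thus $(\theta,-a,-c)$ is a $D$-cocycle, and we let $\ob$ be its class.

Suppose that we replace $\varphi_{ij}$ by $\exp(\rho_{ij})\varphi_{ij}$ and $G_i$ by $G_i+h_i$. Then $(\theta,a,c)$ becomes $(\theta+\partial\rho,\ a+d\rho+\partial h,\ c+dh)$, so the cocycle changes by $D(\rho,-h)$. After refinement, any two sets of choices are related in this way, because the $X_i'$ are locally unique. Hence $\ob$ is well defined. It is functorial because all the choices can be base changed along a morphism of small extensions.

Since $X$ is paracompact, hypercohomology is the limit of \v Cech hypercohomology over all covers. So $\ob=0$ if and only if, on some refinement, we can arrange that $\theta=0$, $a=0$ and $c=0$. This says that the $X_i'$ glue, that the $G_i$ glue, and, by Lemma \ref{lem:c}(3), that the $G_i$ come from an involutive subsheaf with flat quotient. This proves (1).

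On $U_i$, the section $\lambda(\ob)$ is the class of $-\varpi(G_i)$ in the cokernel of the map $C^1(\wh N)\otimes J\to C^1(\wh N/N)\otimes J$. It vanishes near a point exactly when some $G_i+h$ has zero polar part there. So (2) follows from Lemma \ref{lem:c}(3) and Proposition \ref{prop:compare}.

For (3), take data $(X_i',\varphi_{ij},G_i)$ coming from one lifting. Every other lifting is obtained, on some cover, by a modification $(\rho,h)$ with $D(\rho,-h)=0$. An isomorphism between two such liftings is a family of automorphisms $\exp w_i$ of the $X_i'$ carrying one set of data to the other. Such a family changes $(\rho,-h)$ by $-Dw$. This gives both assertions.
\end{proof}

The next example confirms the expectation of \cite[Remark 4.14]{CPV26}.

\begin{example}\label{ex:fail}
Let $C$ be the union of two projective lines, with coordinates $x$ and $y$, meeting at $x=y=0$. Give $X=C\times\PP^1_z$ its semistable structure. Let $X_1$, $X_2$ be its components and $D$ its double curve. We have $T|_{X_i}=\OO(1,0)\oplus\OO(0,2)$, and along $D$ the log vector fields $x\partial_x$ and $-y\partial_y$ are identified. Put $v_1=x\partial_x+z\partial_z$ and $v_2=y\partial_y+z\partial_z$, and let $F$ be the kernel of
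\[
T\to\OO_{X_1}(1,2)\oplus\OO_{X_2}(1,2),\qquad\xi\mapsto(\xi\wedge v_1,\xi\wedge v_2).
\]
The quotient is torsion-free and $F$ has rank one, so $F$ is a log foliation. Since $v_1$ and $v_2$ are generically independent along $D$,
\[
F=\OO_{X_1}(-D)v_1\oplus\OO_{X_2}(-D)v_2.
\]

We claim that $\HH^2(X,\LL^\bullet)=0$. The sections of $N$ supported on $X_1$ are the $\xi\wedge v_1$ with $\xi\in T|_{X_1}$ and $\xi|_D\in\OO_Dv_2$. Now $v_1$ has simple zeros at $(\infty,0)$ and $(\infty,\infty)$, while $(v_2\wedge v_1)|_D$ has simple zeros at $z=0,\infty$. So these sections form the sheaf $I_\Gamma(1,2)$, where $\Gamma=\{0,\infty\}^2$. The same holds on $X_2$. Thus $C^1(N)$ is a sum of two copies of $I_\Gamma(2,2)$, and $H^1(X,C^1(N))=0$. Moreover $C^k(N)=0$ for $k\geq2$, and $H^2(X,T)=0$ by the K\"unneth formula. The claim follows.

However, $(X,\F)$ does not lift to $\C[t]/(t^2)$, where $1\in\N$ maps to $t$. Near a point of $D$, any lifting of $X$ has the form $xy=t$, and $F\simeq\OO/(y)\oplus\OO/(x)$. Suppose that $F'$ is a flat lifting of $F$, and let $g\in F'$ lift the generator of $\OO/(y)$. Then $yg=th$ for some $h\in F'$, and therefore $t(g-xh)=0$. By flatness $g\in xF'+tF'$. This is impossible, as $g$ lifts a minimal generator.
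\end{example}

On the other hand, Theorem \ref{thm:obs}(2) shows that $\LL^\bullet$ suffices in some cases where $T_\F$ is not locally free.

\begin{example}
Let $X$ be semistable of dimension $n\geq3$, and let $\F$ be locally defined by a log $1$-form with at most an isolated zero. At a zero $x$ its coefficients form a regular sequence, so $F$ is not free. For a small Stein neighborhood $U$ of $x$ we have $H^1(U\setminus\{x\},\OO)=0$, by depth \cite{Sch61}. So in any deformation the line bundle $N_A|_{U\setminus\{x\}}$ is trivial. By Hartogs' theorem, $F_A$ is then the kernel of a $1$-form on $U$ lifting the given one. The coefficients of any further lifting of this form define a flat complete intersection, so its kernel lifts $F_A$ with flat quotient. Hence all obstructions lie in $\HH^2(X,\LL^\bullet)$.
\end{example}

\subsection{Convergence of the hull}
Let $\X\to B$ be a proper deformation of $X$ over a germ. By \cite{Pou69}, the quotients of $T_\X$ that are flat over the base are represented by a complex space over $B$. On the universal family, the bracket induces a linear map from the second exterior power of the universal subsheaf to the universal quotient, compatible with base change. Its target is flat and has proper support, so its vanishing defines a closed analytic subspace \cite{Fle81}. We denote by $\mathcal D(\X/B)$ the germ of this subspace at $\F$. It represents the extensions of $\F$ to pullbacks of $\X$.

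\begin{theorem}\label{thm:conv}
Let $X$ be compact, let $\F$ be any log foliation, and put $h^i=\dim\HH^i(X,\Lm^\bullet)$. There is a germ
\[
B\subseteq(\Spec\C[Q]\times\C^{h^1},0),
\]
defined by at most $h^2$ holomorphic equations, and a deformation of $(X,\F)$ over $B$ whose formal completion is a hull of $\Def_{(X,\F)}$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:cap} to $X\to(\ast,Q)$. We obtain a versal deformation of this morphism, which is a log smooth map onto a germ $S$ carrying a log structure $\M_S$.

A deformation of $X$ over a germ $S'$, in our sense, is a deformation of the morphism together with a chart $Q\to\M_{S'}$ lifting the given chart of $(\ast,Q)$. Such charts exist, and they form a torsor under $\Hom(Q^\gp,1+\m_{S'})$. Fix one on $S$ and twist it by the tautological character on $B_0=S\times(\Hom(Q^\gp,\C^*),1)$. The result is a versal deformation $\X\to B_0$ of $X$ in our sense.

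It follows that the family over $B_1=\mathcal D(\X/B_0)$ is formally versal for $(X,\F)$. Let $R$ be the hull of $\Def_{(X,\F)}$, which exists by \cite[Theorem 4.15]{CPV26}. The completed local ring of $B_1$ is then a power series ring over $R$. As variables we may take any functions on $B_1$ whose differentials are coordinates on the kernel of the Kodaira--Spencer map relative to $\C[[Q]]$. Their common zero locus $B$ has completed local ring $R$, and it embeds in $\Spec\C[Q]\times\C^{h^1}$.

The equations are counted by the standard argument. Write $R=\Lambda/I$, where $\Lambda=\C[[Q]][[x_1,\dots,x_{h^1}]]$ has maximal ideal $\m$ and $I\subseteq\m^2+\m_{\C[[Q]]}\Lambda$. For large $k$, the kernel of $\Lambda/(\m I+\m^k)\to\Lambda/(I+\m^k)$ is $I/\m I$. So Theorem \ref{thm:obs} gives a linear map
\[
(I/\m I)^\vee\to\HH^2(X,\Lm^\bullet).
\]
Let $\ell$ be in its kernel, and let $A_\ell$ be the pushout of this small extension along $\ell$. The family lifts to $A_\ell$. By versality, $R\to\Lambda/(I+\m^k)$ lifts to a map $R\to A_\ell$. The induced map $\Lambda\to A_\ell$ differs from the natural one by a $\C[[Q]]$-derivation $\Lambda\to\C$, and such a derivation kills $I$. So the natural map kills $I$, and $\ell=0$. Hence $I$ has at most $h^2$ generators. The minimal number of generators is unchanged by completion, so the same holds for the ideal of $B$.
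\end{proof}

\begin{corollary}\label{cor:smoothing}
Let $Q=\N$, let $X$ be compact, and let $\F$ be any log foliation.
\begin{enumerate}
\item If $(X,\F)$ has a formal deformation over $\C[[t]]$, then it has a deformation over $\Delta$. In particular, a semistable foliated pair with $\HH^2(X,\Lm^\bullet)=0$ admits a smoothing.
\item If $\X\to\Delta$ is a deformation of $X$ and $\F$ extends to its formal completion, then $\F$ extends to $\X$.
\end{enumerate}
\end{corollary}

\begin{proof}
The hypotheses give a formal section of $B\to\Delta$ in case (1), and of $\mathcal D(\X/\Delta)\to\Delta$ in case (2). By Artin's approximation theorem \cite[Theorem 1.2]{Art68} there is a convergent section, along which we pull back the family. The last claim of (1) follows from Theorem \ref{thm:obs}.
\end{proof}

\section{Log Calabi--Yau foliations}

\subsection{Global log forms}
We first need three consequences of Theorems \ref{thm:FP} and \ref{thm:FFR}. Finite \'etale covers are given the pulled-back log structure, and they extend uniquely to infinitesimal deformations.

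\begin{lemma}\label{lem:torsion}
If $X$ is projective and saturated and $K_X$ is torsion, then $\Def_X$ is smooth.
\end{lemma}

\begin{proof}
Let $X^\sharp\to X$ be a finite \'etale cover on which $K_X$ becomes trivial. The obstruction to lifting $X_A$ pulls back to the obstruction to lifting $X_A^\sharp$, which vanishes by Theorem \ref{thm:FP}. The pullback $H^2(X,T_X)\to H^2(X^\sharp,T_{X^\sharp})$ is injective, by the trace map.
\end{proof}

The next lemma is close to results in \cite{Fel23}. We deduce it from Theorem \ref{thm:FFR} by testing along arcs, in the spirit of \cite{FP22}.

\begin{lemma}\label{lem:forms}
Let $X$ be projective and saturated with $K_X$ trivial, and let $X_A$ be a deformation. Then $H^0(X_A,\Omega^a_{X_A})$ is a free $A$-module, it commutes with base change, and its elements are closed.
\end{lemma}

\begin{proof}
The hull of $\Def_X$ is $R=\C[[Q]][[s_1,\dots,s_m]]$. Choose a homomorphism $h:Q\to\N$ with $h^{-1}(0)=\{0\}$. Give the monomial $z^\mu$ of $\mu\in Q$ weight $h(\mu)$, and give each $s_i$ weight one. Let $I_k$ be the ideal of series whose terms have weight at least $k$. Let $X_k$ be the versal family over $R_k=R/I_{k+1}$.

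For $\chi\in\Hom(Q^\gp,\C^*)$ and $c\in\C^m$, consider the arc
\[
R_k\to\C[t]/(t^{k+1}),\qquad z^\mu\mapsto\chi(\mu)t^{h(\mu)},\quad s_i\mapsto c_it.
\]
These maps are jointly injective. Each of them underlies a morphism of log schemes. Since $X_k$ is saturated, its pullback along an arc is log smooth and saturated, and has the usual fiber product as underlying scheme. So Theorem \ref{thm:FFR} applies to these pullbacks.

The obstruction to lifting an $a$-form from $X_{k-1}$ to $X_k$ lies in $H^1(X,\Omega_X^a)\otimes I_k/I_{k+1}$. It vanishes along every arc, so it is zero. Thus a basis of $H^0(X,\Omega^a_X)$ lifts to every $X_k$. It therefore lifts to every $X_A$, since $X_A$ is a pullback of some $X_k$. By flatness and induction on the length of $A$, the lifted forms are a basis of $H^0(X_A,\Omega^a_{X_A})$.

Finally, the matrix of the exterior derivative in these bases on $X_k$ vanishes along every arc. So it is zero, and then it is zero on $X_A$ as well.
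\end{proof}

The following use of a $\PP^1$-bundle is due to Iacono and Manetti \cite{IM19} in the smooth case.

\begin{lemma}\label{lem:proj}
Let $Q=\N$, and let $X$ be projective, saturated and vertical, with $K_X$ torsion. Then $X$ has a projective deformation over $\Delta$.
\end{lemma}

\begin{proof}
Let $L$ be ample and put $W=\PP(\OO_X\oplus L)$. Give $W$ the sum of the log structure pulled back from $X$ and the log structure of its two distinguished sections. Then $W$ is projective, log smooth and saturated, and $K_W$ is the pullback of $K_X$. By Lemma \ref{lem:torsion} and Corollary \ref{cor:smoothing}, applied to the zero foliation, $W$ has a deformation $\mathcal W\to\Delta$.

Identify $X$ with the section whose normal bundle is $L$. At a point of $X$, the map $\mathcal W\to\Delta$ has a chart of the form $\N\to P\oplus\N$ with image in $P$. So $\mathcal W$ is locally the product of a deformation of $X$ with a disc, the latter with the log structure of its origin. The divisors cut out by the generator of the summand $\N$ glue to a Cartier divisor $\X\subset\mathcal W$ extending $X$. With the face of $\M_{\mathcal W}|_\X$ generated by $t$ as log structure, $\X$ is a deformation of $X$. The line bundle $\OO(\X)|_\X$ restricts to $L$, so it is relatively ample.
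\end{proof}

\subsection{Duality between forms and polyvector fields}

\begin{proposition}\label{prop:dual}
Let $X$ be connected, projective, saturated and vertical, with $K_X$ trivial. For every $p$, evaluation is a perfect pairing
\[
H^0\big(X,\textstyle\bigwedge^pT_X\big)\times H^0(X,\Omega^p_X)\to H^0(X,\OO_X)=\C.
\]
\end{proposition}

\begin{proof}
Let $\vol$ generate $K_X$, and put $q=n-p$. Contraction with $\vol$ identifies $\bigwedge^pT_X$ with $\Omega^q_X$. By the symmetry between $p$ and $q$, it is enough to prove that for each nonzero $\omega\in H^0(X,\Omega_X^q)$ there is $\eta\in H^0(X,\Omega^p_X)$ with $\omega\wedge\eta\neq0$.

Base change along a homomorphism $h:Q\to\N$ as in Lemma \ref{lem:forms} changes neither the underlying space nor the sheaves $\Omega^a_X$. So we may assume that $Q=\N$. Let $\X\to\Delta$ be a projective deformation, given by Lemma \ref{lem:proj}. By verticality, the fibers $X_t$ with $t\neq0$ are manifolds with trivial log structure. By Lemma \ref{lem:forms} and Grauert's comparison theorem, every global log form on $X$ extends to $\X$. We extend $\omega$, $\vol$ and a basis $\eta_1,\dots,\eta_m$ of $H^0(X,\Omega^p_X)$, keeping their names. Then $\vol$ trivializes $K_{X_t}$ for small $t$.

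Let $\vartheta$ be the Fubini--Study form of a relative projective embedding. For a holomorphic $a$-form $\gamma$ on $X_t$, put
\[
\|\gamma\|_t^2=\int_{X_t}i^{a^2}\gamma\wedge\overline\gamma\wedge\frac{\vartheta^{n-a}}{(n-a)!}.
\]
Since $\gamma$ is closed, this is its squared $L^2$-norm for any K\"ahler metric in the class of $\vartheta$. The volume $V$ of such a metric does not depend on $t$.

\emph{Lower bound.} Choose a closed ball in each irreducible component of $X$, contained in the locus where $\X\to\Delta$ is a strict submersion. Transport these balls to the nearby fibers. The integrand above is nonnegative, and its integral over the balls is continuous in $t$. At $t=0$ this integral is a positive definite Hermitian form on $H^0(X,\Omega^a_X)$, because $X$ is reduced. So there is $c>0$ such that, for small $t\neq0$ and all $b\in\C^m$,
\begin{equation}\label{eq:lower}
\|\omega\|_t\geq c,\qquad\Big\|\sum b_i\eta_i\Big\|_t\geq c|b|.
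\end{equation}
In particular the $\eta_i$ are independent on $X_t$. By semicontinuity they form a basis of $H^0(X_t,\Omega^p_{X_t})$.

\emph{Upper bound.} Near a point of $X$, the family $\X$ is an open subset of $\Spec\C[P]\times\C^k$ with $t=z^\rho$. Here $P$ is sharp, and $\rho$ lies in the interior of $P$ by verticality. On a small neighborhood we have $|z^\mu|\leq1$ for all $\mu\in P$. There $\vol$ is a bounded multiple of the product of the invariant volume form on $\{z^\rho=t\}$ and the standard volume form on $\C^k$. The map $-\log|z|$ sends the part of $X_t$ in this neighborhood into
\[
\{\ell\in\Hom(P,\mathbb R_{\geq0}):\ell(\rho)=-\log|t|\}.
\]
This is the dilation by $-\log|t|$ of a fixed bounded polytope of dimension at most $n$. Integrating in polar coordinates and covering $X$ by finitely many neighborhoods, we get
\begin{equation}\label{eq:upper}
\|\vol\|_t^2=O\big(|\log|t||^n\big).
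\end{equation}

\emph{Conclusion.} Give $X_t$ the Ricci-flat K\"ahler metric in the class of $\vartheta$ \cite{Yau78}. By Bochner's principle all holomorphic forms on $X_t$ are parallel (see \cite{Bea83}). Define a $(p,0)$-form $\eta$ on $X_t$ by requiring that
\[
\gamma\wedge\eta=\langle\gamma,\omega\rangle\vol\quad\text{for all $(q,0)$-forms }\gamma.
\]
Then $\eta$ is nonzero and parallel, hence holomorphic. Pointwise we have $|\omega\wedge\eta|=|\omega||\eta|$, and these norms are constant. Rescale so that $\eta=\sum b_i\eta_i$ with $|b|=1$; the vector $b$ depends on $t$. Write $\omega\wedge\eta_i=g_i(t)\vol$ on $\X$, with $g_i$ holomorphic on $\Delta$. By \eqref{eq:lower},
\[
c^2\leq\|\omega\|_t\|\eta\|_t=V^{1/2}\|\omega\wedge\eta\|_t=V^{1/2}\Big|\sum b_ig_i(t)\Big|\,\|\vol\|_t.
\]
If every $g_i(0)$ were zero, then by \eqref{eq:upper} the right side would be $O(|t|\,|\log|t||^{n/2})$, which tends to zero. So $\omega\wedge\eta_i\neq0$ on $X$ for some $i$.
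\end{proof}

\subsection{Unobstructedness and smoothings}

\begin{theorem}\label{thm:CY}
Let $X\to(\ast,Q)$ be log smooth, saturated and vertical, with $X$ connected and projective. Let $\F$ be a log foliation such that $K_X$ and $K_\F$ are torsion line bundles. Then:
\begin{enumerate}
\item $T_\F$ is a direct summand of $T_X$, and it has an involutive complement.
\item The map $\Def_{(X,\F)}\to\Def_X$ is smooth, and the hull of $\Def_{(X,\F)}$ is a power series ring over $\C[[Q]]$.
\item If $Q=\N$, then $\F$ extends to every deformation of $X$ over $\Delta$, and $X$ has a projective such deformation.
\end{enumerate}
In particular, every projective $d$-semistable foliated pair with $K_X$ and $K_\F$ torsion admits a projective smoothing.
\end{theorem}

\begin{proof}
Suppose first that $K_X$ and $K_\F$ are trivial.

The natural map $\Omega^p_X\to K_\F\simeq\OO_X$ is a section $v$ of $\bigwedge^pT_X$. It generates $\bigwedge^pT_\F$ on the dense open set where $T_\F$ is a subbundle. By Proposition \ref{prop:dual} there is a global $p$-form $\eta$ with $\eta(v)=1$. So $v$ vanishes nowhere. It satisfies the Pl\"ucker equations on a dense open set, hence everywhere, and so it defines a subbundle of $T_X$. This subbundle agrees generically with $T_\F$, and both have torsion-free quotient. Therefore they are equal.

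To any $p$-vector field $v$ and $p$-form $\eta$ we attach the endomorphism $\Pi(v,\eta)$ of the tangent sheaf given by
\[
\gamma\big(\Pi(v,\eta)\xi\big)=(\gamma\wedge\iota_\xi\eta)(v)\quad\text{for all $1$-forms }\gamma.
\]
Suppose that locally $v=e_1\wedge\dots\wedge e_p$ and $\eta(v)=1$. Expanding the right side shows that $\Pi(v,\eta)$ takes values in $\langle e_1,\dots,e_p\rangle$ and fixes each $e_i$. So in our situation it is a projector onto $T_\F$.

For any projector $\Pi$ onto $T_\F$, the global form $\eta\circ\bigwedge^p\Pi$ has kernel $\ker\Pi$. It is closed by Lemma \ref{lem:forms}. The kernel of a closed form is involutive, by Cartan's formula. This proves (1).

For (2), let $(X_A,\F_A)$ be a deformation and let $X_{A'}$ be a lifting of $X_A$ along a small extension. We must lift $\F_A$ to $X_{A'}$. By Lemma \ref{lem:forms}, $X_{A'}$ carries a nowhere vanishing volume form $\vol'$, and all global forms lift from $X$ to $X_A$ and from $X_A$ to $X_{A'}$. By contraction with $\vol'$, the same is true of polyvector fields.

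The sheaf $T_{\F_A}$ is a subbundle, since its quotient is flat and reduces to a locally free sheaf. Lift $\eta$ to $\eta_A$. By Nakayama's lemma $\eta_A$ trivializes $\bigwedge^pT_{\F_A}$, so this line bundle has a unique generator $v_A$ with $\eta_A(v_A)=1$. Lift $v_A$ and $\eta_A$ to global sections $v'$ and $\eta'$ on $X_{A'}$, without asking that $v'$ be decomposable. The endomorphism $\Pi'=\Pi(v',\eta')$ lifts the projector $\Pi(v_A,\eta_A)$ onto $T_{\F_A}$. Hence
\[
E=3\Pi'^{\,2}-2\Pi'^{\,3}
\]
is a global idempotent that lifts the same projector. Its image $F'$ is a subbundle lifting $T_{\F_A}$.

The section $v''=(\bigwedge^pE)(v')$ of $\bigwedge^pF'$ lifts $v_A$, so it is a generator. Therefore $F'$ is the kernel of the global form $\iota_{v''}\vol'$. This form is closed by Lemma \ref{lem:forms}, so $F'$ is involutive. Thus $\Def_{(X,\F)}\to\Def_X$ is smooth.

In general, take a connected finite \'etale Galois cover $X^\sharp\to X$ that trivializes $K_X$ and $K_\F$, and apply the above to it. Averaging a projector onto $T_{\F^\sharp}$ over the Galois group gives an invariant projector. Its kernel is involutive and descends to $X$, which proves (1). The liftings of $\F_A^\sharp$ to $X^\sharp_{A'}$ form a nonempty set, which is a complex affine space by Lemmas \ref{lem:torsor} and \ref{lem:c}. The Galois group acts on it by affine maps. The barycenter of an orbit is a fixed point, and it descends to a lifting of $\F_A$.

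So $\Def_{(X,\F)}\to\Def_X$ is smooth in all cases, and Lemma \ref{lem:torsion} completes the proof of (2). Statement (3) follows from (2), Corollary \ref{cor:smoothing}(2) and Lemma \ref{lem:proj}.
\end{proof}

\subsection{The role of the hypotheses}
Theorem \ref{thm:FP} needs neither projectivity nor verticality. We now show that its foliated version needs both.

\begin{example}\label{ex:nonproj}
Let $\widetilde C$ be the infinite chain of projective lines with its semistable structure. Let $\sigma$ be its shift, and let $e$ be the shift-invariant generator of $T_{\widetilde C}$. Let $E$ be an elliptic curve, and put $\phi(z_1,z_2)=(z_1+z_2,z_2)$ on $E\times E$. The quotient
\[
X=(\widetilde C\times E\times E)/\langle(\sigma^3,\phi)\rangle
\]
is a proper semistable threefold, glued from three copies of $\PP^1\times E\times E$. The section $e\wedge\partial_1\wedge\partial_2$ is invariant, so $K_X$ is trivial. The vector field $\partial_1$ is also invariant, and it generates a foliation $\F$ with $K_\F$ trivial. We claim that $\Def_{(X,\F)}$ is not smooth.

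Let $A=\C[\varepsilon]/(\varepsilon^2)$ and $A'=\C[\varepsilon]/(\varepsilon^3)$, with $t$ mapping to zero, and consider the trivial deformations of $X$. Holomorphic functions on $\widetilde C\times E\times E$ are constant. So a deformation of $\F$ is generated on this cover by $\partial_1+y\partial_2+y'e$, with $y$ and $y'$ in the maximal ideal of the base. Since
\[
\phi_*(\partial_1+y\partial_2+y'e)=(1+y)\partial_1+y\partial_2+y'e,
\]
it descends to $X$ exactly when $y^2=yy'=0$. Hence $(y,y')=(\varepsilon,0)$ defines a deformation $\F_A$ that does not lift to $X\times\Spec A'$.

Here $\LL^\bullet$ is the two-term complex $T_X\to C^1(N_\F)$. The failure to lift is a nonzero class in $H^1(X,C^1(N_\F))$. Up to sign, $\ob$ is its image under the second map of the exact sequence
\[
H^1(X,T_X)\to H^1(X,C^1(N_\F))\to\HH^2(X,\LL^\bullet).
\]
The first map factors through the Lie derivative along $\partial_1$ on $H^1(X,T_X)$. This is the derivative of the action of $E$ by translations in $z_1$. A finite dimensional holomorphic representation of $E$ is trivial, so the first map is zero. Hence $\ob\neq0$.
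\end{example}

To treat verticality we use thin Schubert cells. Let $a^0=(a^0_1,\dots,a^0_r)$ be a complex $q\times r$ matrix of rank $q$. Its \emph{thin Schubert cell} is the locally closed subscheme of $\mathrm{Gr}(q,r)$ on which, for every $S\subseteq\{1,\dots,r\}$, the quotient $\OO^q/\langle a_j:j\in S\rangle$ is locally free of the same rank as at $a^0$.

Lafforgue's form of Mn\"ev's theorem \cite[Th\'eor\`emes I.11, I.14]{Laf03} is the following. For every affine scheme $Z$ of finite type over $\Z$, some thin Schubert cell with $q=3$ is a torus torsor over an open subset of some $Z\times\mathbb A^k$ that surjects onto $Z$. The passage from flat multigraded modules to matroids used below is similar to the one in \cite{Sch23}.

\begin{theorem}\label{thm:murphy}
Let $Z$ be a scheme of finite type over $\Z$, and let $z\in Z(\C)$. There are a smooth projective rational variety with a simple normal crossing anticanonical divisor, defining a log space $X$ over the trivial log point, and a log foliation $\F$ of codimension three on $X$ with $K_\F$ trivial, such that $\Def_{(X,\F)}$ is prorepresented by a power series ring over the completion of $\OO_{Z_\C,z}$.
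\end{theorem}

\begin{proof}
Let $Y$ be the blow-up of $\PP^1_x\times\PP^1_y$ at $(1,0)$, with the log structure given by the strict transform of the toric boundary. This is a basic example of a cluster surface \cite{GHK15}, and $K_Y$ is trivial. In the coordinates $u=y$ and $v=(x-1)/y$, the complement of the boundary is $U=\{1+uv\neq0\}\subset\C^2$. The log form
\[
\alpha=\frac{dx}{x}=\frac{u\,dv+v\,du}{1+uv}
\]
has a single zero $o=\{u=v=0\}$, where its coefficients generate the maximal ideal.

A global log $1$-form on $Y$ is a combination of $dx/x$ and $dy/y$, and the latter has a pole along the exceptional curve. So $H^0(Y,\Omega^1_Y)=\C\alpha$. By the degeneration of the log Hodge--de Rham spectral sequence \cite{Del71}, $b_1(U)=1$. The surface $U$ is affine and has Euler characteristic one, so $b_2(U)=1=h^0(K_Y)$. Therefore $H^1(Y,T_Y)\simeq H^1(Y,\Omega^1_Y)=0$.

Put $X=Y^r$, and let $\alpha_j$ be the pullback of $\alpha$ from the $j$-th factor. By the K\"unneth formula, $H^1(X,\OO_X)=H^1(X,T_X)=0$ and the $\alpha_j$ are a basis of $H^0(X,\Omega_X^1)$. In particular, all infinitesimal deformations of $X$ are trivial. For a $q\times r$ matrix $a$ over $A$, define
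\[
\Phi_a:T_X\otimes A\to\OO_X\otimes A^q,\qquad\xi\mapsto\sum_j\alpha_j(\xi)a_j.
\]
Its kernel is involutive because the $\alpha_j$ are closed.

Let $a^0$ be a complex matrix that has rank $q$ after deleting any one column, and put $T_\F=\ker\Phi_{a^0}$. The map $\Phi_{a^0}$ is onto outside the set $\Sigma$ of points with at least two coordinates equal to $o$. This set has codimension four. Hence $\F$ is a log foliation of codimension $q$ with $K_\F$ trivial. We claim that $\Def_{(X,\F)}$ is prorepresented by the completed local ring of the thin Schubert cell at $a^0$.

Let $\F_A$ be a deformation. We have $H^1(X\setminus\Sigma,\OO)=H^1(X,\OO)=0$ by \cite{Sch61}. So the trivialization of $N_\F$ on $X\setminus\Sigma$ lifts to $N_{\F_A}$. By Hartogs' theorem, the resulting map from $T_X\otimes A$ is $\Phi_a$ for a matrix $a$ lifting $a^0$. This matrix is unique up to $\mathrm{GL}_q(A)$. The sheaves $T_{\F_A}$ and $\ker\Phi_a$ agree off $\Sigma$, and neither quotient has sections supported on $\Sigma$. So they are equal.

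It follows that $N_{\F_A}$ is a subsheaf of $\OO_X\otimes A^q$, and the inclusion remains injective modulo $\m_A$. Hence $\coker\Phi_a$ is flat over $A$. Conversely, if $\coker\Phi_a$ is flat, then $\ker\Phi_a$ is a deformation of $T_\F$.

Consider a point of $X$ whose coordinates equal to $o$ are those indexed by $S_0$. Choose local coordinates that include $u_j,v_j$ for $j\in S_0$. The image of $\Phi_a$ is generated by the $a_j$ with $j\notin S_0$, and by the $u_ja_j$ and $v_ja_j$ with $j\in S_0$. So $\coker\Phi_a$ is the analytification of a module graded by monomials, whose piece at a monomial $\mu$ is
\[
A^q/\langle a_j\,:\,j\notin S_0\text{ or }\mu\in(u_j,v_j)\rangle.
\]
Every subset of the columns occurs in this way at the point $(o,\dots,o)$. Thus $\coker\Phi_a$ is flat if and only if $a$ is an $A$-point of the thin Schubert cell.

Finally, infinitesimal automorphisms of $X$ fix the $\alpha_j$, since the Lie derivative of $\alpha_j$ along a global log vector field $\xi$ is $d(\alpha_j(\xi))=0$. So distinct points of the cell give non-isomorphic deformations, and the claim is proved.

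We may assume that $Z$ is affine. Choose a cell as in Lafforgue's theorem and a complex point of it lying over $z$, and repeat every column twice. This replaces the cell by a torus bundle over it, and ensures that no single column is needed for the rank. The claim now gives the theorem.
\end{proof}

Two questions are not settled here. We do not know whether a non-projective $d$-semistable pair with $K_X$ and $K_\F$ trivial is always smoothable; Example \ref{ex:nonproj} only shows that it can be obstructed. Nor do we know whether, in Theorem \ref{thm:CY}, it is enough to assume that $K_\F$ is numerically trivial.

\begin{thebibliography}{CPV26}

\bibitem[Art68]{Art68} M. Artin, \emph{On the solutions of analytic equations}, Invent. Math. 5 (1968), 277--291.

\bibitem[Bea83]{Bea83} A. Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983), 755--782.

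\bibitem[Cap20]{Cap20} R. Caputo, \emph{Analytic semi-universal deformations in logarithmic complex geometry}, arXiv:2006.11877.

\bibitem[CPV26]{CPV26} M. Corr\^ea, P. Perrella and S. Velazquez, \emph{The logarithmic leaf complex and foliated d-semistability}, arXiv:2605.00285.

\bibitem[Dan24]{Dan24} R. Danain-Bertoncini, \emph{Calabi--Yau foliations and deformations}, arXiv:2412.07566.

\bibitem[Del71]{Del71} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem[Fel23]{Fel23} S. Felten, \emph{Global logarithmic deformation theory}, arXiv:2310.07949.

\bibitem[FFR21]{FFR21} S. Felten, M. Filip and H. Ruddat, \emph{Smoothing toroidal crossing spaces}, Forum Math. Pi 9 (2021), e7.

\bibitem[Fle81]{Fle81} H. Flenner, \emph{Eine Bemerkung \"uber relative Ext-Garben}, Math. Ann. 258 (1981), 175--182.

\bibitem[FP22]{FP22} S. Felten and A. Petracci, \emph{The logarithmic Bogomolov--Tian--Todorov theorem}, Bull. Lond. Math. Soc. 54 (2022); arXiv:2010.13656.

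\bibitem[Fri83]{Fri83} R. Friedman, \emph{Global smoothings of varieties with normal crossings}, Ann. of Math. 118 (1983), 75--114.

\bibitem[GHK15]{GHK15} M. Gross, P. Hacking and S. Keel, \emph{Birational geometry of cluster algebras}, Algebr. Geom. 2 (2015), 137--175.

\bibitem[GM88]{GM88} X. G\'omez-Mont, \emph{The transverse dynamics of a holomorphic flow}, Ann. of Math. 127 (1988), 49--92.

\bibitem[IM19]{IM19} D. Iacono and M. Manetti, \emph{Homotopy abelianity of the DG-Lie algebra controlling deformations of pairs (variety with trivial canonical bundle, line bundle)}, preprint, 2019.

\bibitem[Kat89]{Kat89} K. Kato, \emph{Logarithmic structures of Fontaine--Illusie}, in Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989, 191--224.

\bibitem[Kim26a]{Kim26a} C. Kim, \emph{On deformations of foliated complex analytic structures I: Theorems of existence and completeness}, arXiv:2609.34830.

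\bibitem[Kim26b]{Kim26b} C. Kim, \emph{On deformations of foliated complex analytic structures II: Functors of Artin rings}, arXiv:2610.02277.

\bibitem[KN94]{KN94} Y. Kawamata and Y. Namikawa, \emph{Logarithmic deformations of normal crossing varieties and smoothing of degenerate Calabi--Yau varieties}, Invent. Math. 118 (1994), 395--409.

\bibitem[Laf03]{Laf03} L. Lafforgue, \emph{Chirurgie des grassmanniennes}, CRM Monograph Series 19, Amer. Math. Soc., 2003.

\bibitem[LPT18]{LPT18} F. Loray, J. V. Pereira and F. Touzet, \emph{Singular foliations with trivial canonical class}, Invent. Math. 213 (2018), 1327--1380.

\bibitem[Ogu18]{Ogu18} A. Ogus, \emph{Lectures on logarithmic algebraic geometry}, Cambridge Univ. Press, 2018.

\bibitem[Pou69]{Pou69} G. Pourcin, \emph{Th\'eor\`eme de Douady au-dessus de $S$}, Ann. Scuola Norm. Sup. Pisa 23 (1969), 451--459.

\bibitem[Sch61]{Sch61} G. Scheja, \emph{Riemannsche Hebbarkeitss\"atze f\"ur Cohomologieklassen}, Math. Ann. 144 (1961), 345--360.

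\bibitem[Sch23]{Sch23} R. F. Schmiermann, \emph{Murphy's law on a fixed locus of the Quot scheme}, arXiv:2307.16272.

\bibitem[Yau78]{Yau78} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978), 339--411.

\end{thebibliography}

\end{document}
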